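\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Kinetic H\"older estimates in Lipschitz domains]{Sharp conditions on the domain for H\"older estimates for kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bounded Lipschitz domains in which kinetic Fokker-Planck equations with rough coefficients and prescribed influx satisfy a H\"older estimate up to the boundary. The estimate, known in $C^{1,1}$ domains, holds if and only if the domain satisfies an exterior $C^{1,1/2}$ condition. It is uniform in the velocity if and only if the domain is convex. In every non-convex $C^{1,1}$ domain the best constant in the $C^\alpha$ estimate grows like $|v|^{3\alpha/2}$. We also characterize the domains in which the estimate holds with a loss of exponent. The proofs rest on upper and lower bounds for solutions in terms of an explicit series of Wiener type.
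\end{abstract}

\maketitle

\section{Introduction}

We study how the shape of the spatial domain affects the boundary regularity of solutions to
\begin{equation}\label{e:kFP}
\begin{aligned}
\LL f:=(\partial_t+v\cdot\nabla_x)f-\partial_{v_i}(a_{ij}\partial_{v_j}f)+b_i\partial_{v_i}f&=G &&\text{for } x\in\Omega,\\
f&=g &&\text{on }\gamma_-.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded connected Lipschitz domain and $\gamma_-$ is the incoming boundary. The coefficients are measurable on $\R^{1+2d}$, the matrix $(a_{ij})$ is symmetric, $\lambda \mathrm I\le (a_{ij})\le\Lambda \mathrm I$ and $|b|\le\Lambda$. The source $G$ is bounded. A constant is \emph{universal} if it depends on $d,\lambda,\Lambda$ only.

The interior H\"older theory for \eqref{e:kFP} was developed in \cite{PP,WZ,GIMV,GM}. Silvestre \cite{S} and Zhu \cite{Z1} extended it up to the boundary of $C^{1,1}$ domains. The constants in \cite{S} do not depend on the velocity when $\Omega$ is convex, and Silvestre expected them to blow up otherwise. For more regular coefficients, the optimal exponent $1/2$ was found by Zhu \cite{Z2} and by Kim and Weidner \cite{KW}.

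All these results assume that $\partial\Omega$ is at least $C^{1,1}$. The reason is that flattening the boundary creates a drift proportional to its curvature. We do not flatten the boundary, and we obtain conditions on $\Omega$ that are both necessary and sufficient.

\subsection{Notation}

We use the Galilean group law and the kinetic cylinders
\begin{gather*}
(t_1,x_1,v_1)\circ(t_2,x_2,v_2)=(t_1+t_2,\,x_1+x_2+t_2v_1,\,v_1+v_2),\\
Q_r=(-r^2,0]\times B_{r^3}\times B_r,\qquad Q_r(z)=z\circ Q_r,\qquad \HH_r(z)=Q_r(z)\cap\{x\in\Omega\}.
\end{gather*}
We write $z_0=(t_0,x_0,v_0)$, always with $x_0\in\overline\Omega$. The set $\gamma_-$ consists of the points $(t,x,v)$ such that $x\in\partial\Omega$, the outer unit normal $n(x)$ exists, and $v\cdot n(x)<0$.

The seminorm $[f]_{C^\alpha(D)}$ is the least $C$ such that $|f(z)-f(z')|\le Cr^\alpha$ whenever $z,z'\in D$ and $z'\in Q_r(z)$. It is equivalent to the kinetic seminorm used in \cite{S}. The norm $\|f\|_{C^\alpha}$ is this seminorm plus $\|f\|_{L^\infty}$.

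\subsection{Main results}

The estimate of \cite[Theorem 1.2]{S} is
\begin{equation}\label{e:est}
\|f\|_{C^\alpha(\HH_{1/2}(z_0))}\le C\left(\|f\|_{L^2(\HH_1(z_0))}+\|g\|_{C^\alpha(\gamma_-\cap Q_1(z_0))}+\|G\|_{L^\infty(\HH_1(z_0))}\right).
\end{equation}
We say that it \emph{holds at $z_0$} if it holds for every solution in $\HH_1(z_0)$, in the sense of Definition \ref{d:sol}. We say that $\Omega$ satisfies the \emph{exterior $C^{1,\beta}$ condition} if there is $A\ge0$ such that
\begin{equation}\label{e:ext}
(y-x)\cdot n(x)\le A|y-x|^{1+\beta}
\end{equation}
for all $y\in\Omega$ and all $x\in\partial\Omega$ at which the normal exists. The condition is one-sided. It holds in $C^{1,\beta}$ domains, and it holds with $A=0$ in convex domains, which may have corners.

Our first theorem identifies the domains in which \eqref{e:est} is true. The answer is the same for every operator $\LL$.

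\begin{theorem}\label{t:main}
Let $V>0$. There are $\alpha\in(0,1)$ and $C$ such that \eqref{e:est} holds at every $z_0$ with $|v_0|\le V$ if and only if $\Omega$ satisfies the exterior $C^{1,1/2}$ condition.

There are $\alpha\in(0,1)$ and $C$ such that \eqref{e:est} holds at every $z_0$ if and only if $\Omega$ is convex.
\end{theorem}

The exponent $1/2$ reflects the kinetic scaling. In time $r^2$, a grazing particle travels a distance of order $r^2$ along the boundary, while the diffusion displaces it by $r^3$.

The second theorem describes what happens for large velocities.

\begin{theorem}\label{t:velocity}
The constants $C,c,\alpha_0>0$ below do not depend on $z_0$ or $V$.
\begin{enumerate}
\item[(a)] Under the exterior $C^{1,1/2}$ condition, \eqref{e:est} holds at $z_0$ with constant $C$ for every $0<\alpha\le\exp(-C(1+|v_0|^3))$. On the other hand, there is a $C^{1,1/2}$ domain with the following property. For every $V>0$ there are a point $z_0$ with $|v_0|=V$ and a solution with $g=0$, $G=1$ that is not in $C^\alpha(\HH_{1/2}(z_0))$ for any $\alpha>C\exp(-cV^3)$.
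\item[(b)] Under the exterior $C^{1,\beta}$ condition with $1/2<\beta\le1$, \eqref{e:est} holds at $z_0$ with constant $C(1+|v_0|)^{3\alpha/(4\beta-2)}$ for every $0<\alpha\le\alpha_0$.
\item[(c)] Suppose that $\Omega$ is not convex, $\alpha\in(0,1)$ and $V\ge1$. If \eqref{e:est} holds with constant $C_*$ at every $z_0$ with $|v_0|=V$, then $C_*\ge cV^{3\alpha/2}$.
\end{enumerate}
\end{theorem}

By (b) and (c), in every non-convex $C^{1,1}$ domain the best constant for $|v_0|=V\ge 1$ and $\alpha\le\alpha_0$ is comparable to $V^{3\alpha/2}$. This confirms the expectation in \cite{S} and gives the exact rate.

If $f$ is allowed a smaller exponent than $g$, more domains are admissible. To describe them, let $\delta(x)=\dist(x,\R^d\setminus\Omega)-\dist(x,\Omega)$ be the signed distance, and set
\[
m_k(x,v)=\min\left\{s^{-3/2}\,\delta(x-sv):\ 4^{-k-1}\le s\le4^{-k}\right\},\qquad k=0,1,2,\dots
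\]
This number is the clearance between the backward free trajectory and the exterior of $\Omega$ at scale $2^{-k}$. It is negative when the trajectory leaves $\overline\Omega$ at that scale.

\begin{theorem}\label{t:loss}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every $V>0$ and $\sigma\in(0,1)$ there are $\alpha>0$ and $C$ such that \eqref{e:est}, with $\|g\|_{C^\sigma}$ in place of $\|g\|_{C^\alpha}$, holds at every $z_0$ with $|v_0|\le V$.
\item[(ii)] For every $V>0$ there is an integer $M\ge1$ such that
\begin{equation}\label{e:star}
\sum_{k=N}^{MN}\big(M-m_k(x,v)\big)_+^2\ge N
\end{equation}
for all $N\ge1$ and all $(t,x,v)\in\gamma_-$ with $|v|\le V$.
\end{enumerate}
\end{theorem}

Behind these theorems there is a two-sided pointwise bound. For $\kappa>0$, write
\[
w_\kappa(m)=\exp\big(-\kappa\,(m_+)^2\big)+(m_-)^2,\qquad W_\kappa(x,v)=\sum_{k\ge0}w_\kappa\big(m_k(x,v)\big),
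\]
where $m_\pm=\max(\pm m,0)$. The function $w_\kappa$ is nonincreasing, and $W_\kappa(x,v)$ is finite for $x\in\Omega$.

\begin{theorem}\label{t:twosided}
There are a universal $\kappa>0$, and $K>0$ depending also on $\Omega$, with the following property. For every $V>0$ there are $R,c,C>0$ such that, whenever $x_0\in\Omega$ and $|v_0|\le V$,
\[
c\exp\big(-CW_\kappa(x_0,v_0)\big)\le\sup_f f(z_0)\le C\exp\big(-cW_K(x_0,v_0)\big).
\]
The supremum is over the solutions in $\HH_R(z_0)$ with $g=0$, $G=0$ and $|f|\le1$.
\end{theorem}

For example, as $x$ approaches a flat part of $\partial\Omega$ with $v\cdot n<0$ fixed, $W_\kappa(x,v)$ is comparable to $|v\cdot n|^3/\delta(x)$. So Theorem \ref{t:twosided} sharpens the vanishing of infinite order in \cite[Theorem 1.3]{S}. This rate is known for constant coefficients \cite{HLW}, and as an upper bound for equations in non-divergence form \cite{Z2}.

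We call $z_0\in\overline{\gamma_-}$ \emph{regular} if $\sup_{\HH_r(z_0)}|f-g(z_0)|\to0$ as $r\to0$, for every solution $f$ in any $\HH_R(z_0)$ with $g$ continuous on $\overline{\gamma_-}$.

\begin{corollary}\label{c:wiener}
Let $z_0\in\overline{\gamma_-}$, and let $K,\kappa$ be as in Theorem \ref{t:twosided}. If $W_K(x_0,v_0)=\infty$, then $z_0$ is regular. If $W_\kappa(x_0,v_0)<\infty$, some solution with $g=0$ and $G=0$ is discontinuous at $z_0$. Moreover, $z_0$ is regular for all operators, with all ellipticity constants, if and only if $W_{\kappa'}(x_0,v_0)=\infty$ for every $\kappa'>0$.
\end{corollary}

Suppose for instance that, near the origin,
\[
\Omega=\big\{x_d>-|x'|^{3/2}\big(\log\log(1/|x'|)\big)^p\big\},\qquad p>0.
\]
This boundary is $C^{1,\beta}$ for every $\beta<1/2$. At $z_0=(0,0,Ve_1)$ with $V>0$, the number $m_k$ is comparable to $V^{3/2}(\log k)^p$ for large $k$. Since \eqref{e:star} passes to the closure of $\gamma_-$, the H\"older estimate fails with every exponent. The point $z_0$ is regular if $p<1/2$ and is not regular if $p>1/2$. If $p=1/2$, it is regular for small $V$ and not for large $V$.

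\medskip

Several other works are related to ours. Niebel and Valentini \cite{NV} recently found the threshold $C^{1,1/2}$ for the kinetic trace inequality. That is a different phenomenon, since their counterexamples are convex. Wiener criteria in terms of potentials or capacities, for Kolmogorov operators with constant coefficients, are proved in \cite{KLT,Ga}. The potential theory of \cite{LN} allows rough coefficients, in domains bounded by a graph in a velocity direction. The example above is a kinetic counterpart of Petrovskii's test \cite{Pe}. The idea that preserving the H\"older exponent forces a scale-invariant condition on the domain appears, for the Laplacian, in Aikawa's work \cite{A}. From \cite{S} we take the extension of truncated solutions by zero, and the arguments of Lemma \ref{l:attain} and of the first case of Lemma \ref{l:osc}.

We do not treat domains that are not Lipschitz, and we do not compute the best exponent $\alpha$ for given $\lambda$ and $\Lambda$.

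\subsection{Additional notation}

Unless stated otherwise, $c$ and $C$ depend on $d,\lambda,\Lambda$ and $\Omega$ only. We use the boxes
\[
Z(s,\rho)=(-s,0]\times B_{\rho s}\times B_\rho,
\]
so that $Q_r=Z(r^2,r)$. Since $\Omega$ is Lipschitz, there are $\eta,\rho_0\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(L1)] If $y\notin\Omega$ and $0<\rho\le1$, then $B_\rho(y)\setminus\overline\Omega$ contains a ball of radius $\eta\rho$.
\item[(L2)] If $|\delta(X)|\le\rho_0$, there are orthonormal coordinates in which $\Omega$ agrees with $\{x_d>\phi(x')\}$ in $B_{10\rho_0}(X)$, where $1+|\nabla\phi|^2\le\eta^{-2}$. In them,
\[
\delta(x+he_d)\ge\delta(x)+\eta h\qquad\text{for }x\in B_{\rho_0}(X),\ 0\le h\le\rho_0.
\]
\end{enumerate}
In these coordinates $\gamma_-$ is given by $v_d>v'\cdot\nabla\phi(x')$. We also use the following fact.
\begin{enumerate}
\item[(L3)] If $x\in\partial\Omega$ and $x+sv\in\Omega$ for arbitrarily small $s>0$, then $(t,x,v)\in\overline{\gamma_-}$.
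\end{enumerate}
Indeed, for such $s$ we have $\phi(y'+sv')-\phi(y')<sv_d$ for all $y'$ near $x'$. For almost every $y'$, the left-hand side is the integral of $v'\cdot\nabla\phi$ along a segment. Hence $v'\cdot\nabla\phi<v_d$ at some point close to $x'$.

\section{Estimates without boundary}

We write $\LL u\le G$ if $u,\nabla_vu\in L^2_{loc}$ and the inequality holds in the sense of distributions. A \emph{subsolution} satisfies $\LL u\le0$, and a \emph{supersolution} is the negative of a subsolution. If $u$ is a subsolution, so is $(u-k)_+$; see \cite[Section 5]{S}. Our class of operators is invariant under Galilean translations and under the scalings $(t,x,v)\mapsto(r^2t,r^3x,rv)$ with $r\le1$.

We use two results of the interior theory \cite{PP,GIMV,GM}, in the form given in \cite[Proposition 6.1 and Lemma 6.2]{S}. Let $Q^-=(-3/4,-1/2]\times B_{1/8}\times B_{1/2}$.

\begin{proposition}\label{p:bound}
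There is a universal $C_0$ such that, if $r\le1$, $u\ge0$ and $\LL u\le G$ in $Q_r(z)$, then
\[
\sup_{Q_{r/2}(z)}u\le C_0\Big(\fint_{Q_r(z)}u^2\Big)^{1/2}+C_0r^2\|G\|_{L^\infty}.
\]
\end{proposition}

\begin{proposition}\label{p:growth}
For every $\mu>0$ there is $\theta>0$, depending on $\mu,d,\lambda,\Lambda$, with the following property. If $u\le1$ is a subsolution in $Q_1$ and $|\{u\le0\}\cap Q^-|\ge\mu$, then $u\le1-\theta$ in $Q_{1/2}$.
\end{proposition}

These imply that solutions with bounded source are continuous in the interior, up to the final time. We normalize subsolutions by $u(z)=\lim_{r\to0}\operatorname{ess\,sup}_{Q_r(z)}u$, and supersolutions symmetrically. By Proposition \ref{p:bound} applied to $(u-k)_+$, this does not change $u$ at its Lebesgue points.

The next two lemmas are local forms of the Gaussian upper and lower bounds. Their proofs adapt classical arguments, namely the iteration of exponentially weighted exit estimates and Harnack chains along trajectories.

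\begin{lemma}\label{l:gauss}
There are universal $c_1,C_1>0$ with the following property. Let $0<s\le1$ and $\rho>0$. Let $u$ be a subsolution in $Z(s,\rho)$ with $0\le u\le1$, which vanishes for $t<-s+\eps$ for some $\eps>0$. Then $u(0)\le C_1\exp(-c_1\rho^2/s)$.
\end{lemma}

\begin{proof}
By scaling, $s=1$. We may assume that $\rho$ is large. Extend $u$ by zero to $t\le-1$. Let
\[
N=\lfloor\rho^2/(128C_0^2)\rfloor,\qquad r=\rho/(4N)\le1,\qquad \tau=2C_0^2/r^2,
\]
and let $\tilde u=e^{-\tau t}u\le e^\tau$. Whenever $Q_r(z)$ lies in the domain, Proposition \ref{p:bound} gives
\[
\tilde u(z)\le C_0(2\tau r^2)^{-1/2}\sup_{Q_r(z)}\tilde u=\tfrac12\sup_{Q_r(z)}\tilde u .
\]
We apply this $N$ times, along sequences $p_0=0$, $p_{i+1}\in Q_r(p_i)$. If $p_i$ reaches a time $t\le-1$, then $\tilde u(p_i)=0$. Until then, for $i<N$, the points of $Q_r(p_i)$ satisfy $|v|<\rho/4$ and $|x|\le(1+r^2)\rho/4+Nr^3<\rho$, so the inequality applies. Since $\tau=32C_0^2N^2/\rho^2\le N/4$, we obtain $u(0)\le2^{-N}e^{\tau}\le e^{-N/4}$.
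\end{proof}

We fix a universal $P\ge10$ such that $C_1\exp(-c_1P^2/16)\le1/2$.

\begin{lemma}\label{l:chain}
Let $0<r\le1$ and $t_2-t_1\ge2r^2$. Let $\xi:[t_1,t_2]\to\R^d$ be a $C^{1,1}$ curve with $r|\xi''|\le1/4$. Let $f\ge0$ be a supersolution in
\[
\mathcal T=\{t_1<t\le t_2,\ |x-\xi(t)|<2r^3,\ |v-\xi'(t)|<2r\},
\]
with $f\ge I$ in $\mathcal T\cap\{t\le t_1+r^2\}$. Then, for a universal $C_2$,
\[
f(t_2,\xi(t_2),\xi'(t_2))\ge I\exp\big(-C_2(t_2-t_1)/r^2\big).
\]
\end{lemma}

\begin{proof}
Split $[t_1+r^2,t_2]$ into $N\le2(t_2-t_1)/r^2$ intervals of equal length $\rho^2/2$, with $\rho\le r$. Let $\tau_0<\dots<\tau_N$ be their endpoints, and let $p_i=(\tau_i,\xi(\tau_i),\xi'(\tau_i))$. The bound on $\xi''$ gives $Q_\rho(p_i)\subset\mathcal T$. In the coordinates that map $Q_\rho(p_i)$ to $Q_1$, the same bound shows that $Q_{\rho/2}(p_{i-1})$ contains $(-3/4,-1/2]\times B_{1/16}\times B_{3/8}$. Proposition \ref{p:growth} then gives
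\[
\inf_{Q_{\rho/2}(p_i)}f\ge\theta\inf_{Q_{\rho/2}(p_{i-1})}f
\]
with $\theta$ universal. Since $f\ge I$ in $Q_{\rho/2}(p_0)$, the lemma follows.
\end{proof}

\section{The notion of solution}

In a Lipschitz domain the incoming and outgoing parts of the boundary can both be dense. It is therefore not convenient to impose the boundary condition through test functions that vanish on the outgoing part.

\begin{definition}\label{d:sol}
Let $g$ be continuous. We say that $f$ is a solution of \eqref{e:kFP} in $\HH_R(z_0)$ if the following hold.
\begin{itemize}
\item $f,\nabla_vf\in L^2(\HH_R(z_0))$, and $f$ is bounded in $\HH_r(z_0)$ for every $r<R$.
\item $\LL f=G$ in the sense of distributions.
\item $f(z')\to g(z)$ as $z'\to z$, for almost every $z\in\gamma_-\cap Q_R(z_0)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:trunc}
Let $f$ be a solution in $\HH_R(z_0)$, and let $k\in\R$ satisfy $g\le k$ on $\gamma_-\cap Q_R(z_0)$. Then
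\[
u=\big(f-k-\|G\|_{L^\infty}(t-t_0+R^2)\big)_+,
\]
extended by zero for $x\notin\Omega$, is a subsolution in $Q_R(z_0)$.
\end{lemma}

If $\gamma_-\cap Q_R(z_0)$ is empty, every $k$ is allowed. The lemma also applies to $-f$.

\begin{proof}
The function $u$ is a subsolution for $x\in\Omega$. By a partition of unity, it is enough to consider a test function $\varphi\ge0$ supported where the coordinates of (L2) are available. Let $\chi_h(x)$ be $0$ for $x_d-\phi(x')\le h$, be $1$ for $x_d-\phi(x')\ge2h$, and be linear in $x_d$ in between. Testing with $\varphi\chi_h$, we get
\begin{multline*}
\int\big(-u(\partial_t+v\cdot\nabla_x)\varphi+a_{ij}\partial_{v_j}u\,\partial_{v_i}\varphi+b_i\partial_{v_i}u\,\varphi\big)\chi_h\le\int u\varphi\;v\cdot\nabla_x\chi_h\\
\le\frac1h\int_h^{2h}\!\!\int(u\varphi)\big(t,x',\phi(x')+s,v\big)\,\big(v_d-v'\cdot\nabla\phi(x')\big)_+\,dt\,dx'\,dv\,ds.
\end{multline*}
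The last integrand is bounded and vanishes unless the boundary point is incoming. At almost every incoming point it tends to zero as $s\to0$. We let $h\to0$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{l:attain}
Let $z\in\gamma_-$. Suppose that $u\ge0$ satisfies $\LL u\le C$ in a neighborhood of $z$ and vanishes for $x\notin\Omega$. Then $u(z')\to0$ as $z'\to z$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:bound}, $u$ is bounded near $z=(t,x,v)$. Fix $0<\eps<1/4$ and let $z_r=z\circ(\eps r^2,0,0)$. Then $Q_{r/2}(z_r)$ is a neighborhood of $z$. The points of $Q_r(z_r)$ at time $t+\tau r^2$ have positions $x+\tau r^2v+O(r^3)$. For fixed $\tau<0$ and small $r$, these are outside $\Omega$, because $\tau v\cdot n(x)>0$. So $\limsup_{r\to0}|\HH_r(z_r)|/|Q_r|\le\eps$. Proposition \ref{p:bound} gives $\limsup_{z'\to z}u(z')\le C\sqrt\eps$, and $\eps$ is arbitrary.
\end{proof}

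Applying the two lemmas in small cylinders, we see that a solution attains the value $g$ at \emph{every} point of $\gamma_-\cap Q_R(z_0)$ with $t<t_0$.

\begin{remark}
Any solution of $\LL f=G$ with $f,\nabla_vf\in L^2$, such that $\pm f$ satisfy the conclusion of Lemma \ref{l:trunc} in all subcylinders, satisfies Definition \ref{d:sol}. This follows from Proposition \ref{p:bound} and Lemma \ref{l:attain}. By \cite[Section 5]{S}, this covers the weak solutions of that paper. Conversely, testing the equation for $f$ with $\varphi\chi_h$ and taking a weak limit shows that our solutions satisfy Green's formula, with a locally bounded trace equal to $g$ on $\gamma_-$.
\end{remark}

All our counterexamples come from the following existence result.

\begin{lemma}\label{l:exist}
Let $G\ge0$ be bounded on $\R^{1+2d}$ and vanish for $t<T$. There is a function $f$ that solves \eqref{e:kFP} with $g=0$ in every cylinder, and satisfies $0\le f\le(t-T)_+\|G\|_{L^\infty}$.
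\end{lemma}

\begin{proof}
For $j\ge1$, let $F_j$ be the finite energy solution of
\[
\LL F_j+j\one_{\{x\notin\Omega\}}F_j=G\one_{\{|z|<j\}}\quad\text{in }\R^{1+2d},\qquad F_j=0\quad\text{for }t<T.
\]
It exists by Lions' version of the Lax-Milgram theorem; see for example \cite{AIN}. The energy inequality, applied to $(-F_j)_+$ and then to $(F_j-(t-T)_+\|G\|_{L^\infty})_+$, shows that both functions vanish.

Thus the $F_j$ are nonnegative, locally uniformly bounded, and satisfy $\LL F_j\le\|G\|_{L^\infty}$. The local energy estimate bounds $\nabla_vF_j$ in $L^2_{loc}$. Testing the equation with fixed cutoff functions then bounds $j\one_{\{x\notin\Omega\}}F_j$ in $L^1_{loc}$. Let $f$ be a weak limit of a subsequence. It vanishes for $x\notin\Omega$, solves $\LL f=G$ for $x\in\Omega$, and satisfies $\LL f\le\|G\|_{L^\infty}$ everywhere. By Lemma \ref{l:attain}, it tends to zero at every point of $\gamma_-$.
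\end{proof}

\section{The upper bound for subsolutions}

In this section $z_0$ is fixed and $m_k=m_k(x_0,v_0)$. The function $u$ is a subsolution in a cylinder centered at $z_0$. It satisfies $0\le u\le1$ and vanishes for $x\notin\Omega$. No constant depends on $z_0$, and the only property of $\Omega$ that we use is (L1).

\begin{proposition}\label{p:upper}
There are $K,c,C>0$ such that, if $0\le\ell\le N$ and $u$ is defined in $Q_{2^{-\ell}}(z_0)$, then
\[
\sup_{Q_{2^{-N-2}}(z_0)}u\le C\exp\Big(-c\sum_{k=\ell}^Nw_K\big(\max(m_k,-2^{k-\ell})\big)\Big).
\]
\end{proposition}

We treat the two terms of $w_K$ separately. The first lemma gives a gain from a single near miss of the trajectory. The boundary may be close for only a very short time, so no lower bound on the measure of $\{u=0\}$ is available.

\begin{lemma}\label{l:near}
There is $C_3\ge1$ with the following property. Let $j\ge1$ and $C_3jr\le1$, and let $u$ be defined in $Q_{C_3jr}(z_0)$. If $\delta(x_0-r^2v_0)\le jr^3$, then $u\le1-\exp(-C_3j^2)$ in $Q_{r/2}(z_0)$.
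\end{lemma}

\begin{proof}
Use the coordinates that map $Q_r(z_0)$ to $Q_1$. By (L1), there is $y$ with $|y|\le j+1$ such that, at time $-1$, the ball $B_\eta(y)$ lies outside the domain. Hence $u=0$ for $x\in B_{\eta/2}(y)$ and $t$ close enough to $-1$.

Fix $0<\sigma\le1/4$ with $(4+P)\sigma^3\le\eta/2$. Let $z=(t,x,v)$ satisfy
\[
-1<t\le-1+\sigma^2,\qquad |x-y|<2\sigma^3,\qquad |v|<2\sigma.
\]
All positions in $z\circ Z(t+1,P\sigma)$ lie in $B_{\eta/2}(y)$. So Lemma \ref{l:gauss} gives $u(z)\le1/2$.

Now let $(t_2,x_2,v_2)\in Q_{1/2}$. Let $\xi=y$ on $[-1,-3/4]$. On $[-3/4,t_2]$, let $\xi$ be the cubic that continues it in a $C^1$ way and has $\xi(t_2)=x_2$, $\xi'(t_2)=v_2$. Then $|\xi|+|\xi'|+|\xi''|\le Cj$. Lemma \ref{l:chain}, applied to $1-u$ with radius $\min(\sigma,1/(4Cj))$, gives $1-u(t_2,x_2,v_2)\ge\exp(-C_3j^2)$. All the sets we used are contained in $Q_{C_3j}$ if $C_3$ is large.
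\end{proof}

\begin{lemma}\label{l:count}
There is $K$ such that, if $u$ is defined in $Q_1(z_0)$, then
\[
\sup_{Q_{2^{-N-2}}(z_0)}u\le C\exp\Big(-c\sum_{k=0}^N\exp\big(-K(m_k)_+^2\big)\Big).
\]
\end{lemma}

\begin{proof}
Write $S(r)=\sup_{Q_r(z_0)}u$. For an integer $j\ge1$, let $N_j$ be the number of $k\in[0,N]$ with $m_k\le j$, and let $p=\lceil\log_2(4C_3j)\rceil$. For each such $k\ge p$, Lemma \ref{l:near} with a suitable $r\in[2^{-k-1},2^{-k}]$ gives
\[
S(2^{-k-2})\le\big(1-e^{-C_3j^2}\big)\,S(2^{p-k-2}).
\]
Some residue class modulo $p$ contains at least $N_j/p$ of these indices, and at most one of them is less than $p$. Multiplying the inequalities in that class, we get $S(2^{-N-2})\le e\exp(-N_je^{-C_4j^2})$ for some $C_4$.

Therefore $S(2^{-N-2})\le e^{1-X}$, where $X=\sup_jN_je^{-C_4j^2}$. With $K=2C_4$,
\[
\sum_{k=0}^Ne^{-K(m_k)_+^2}\le\sum_{j\ge1}N_je^{-K(j-1)^2}\le X\sum_{j\ge1}e^{C_4j^2-K(j-1)^2}\le CX.\qedhere
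\]
\end{proof}

The next lemma handles the scales at which the trajectory goes far outside $\Omega$. Iterating over nested cylinders would lose a logarithmic factor here, so we carry a Gaussian weight from one scale to the next.

\begin{lemma}\label{l:deep}
Let $D_k=\min((m_k)_-,2^k)$. There is a universal $D_*$ such that, if $u$ is defined in $Q_1(z_0)$, then
\[
\sup_{Q_{2^{-N-1}}(z_0)}u\le C\exp\Big(-c\sum_{k\le N,\ D_k\ge D_*}D_k^2\Big).
\]
\end{lemma}

\begin{proof}
Translate $z_0$ to the origin. Let $\eps=c_1/16$, choose $p_0\ge1$ with $C_1e^{-c_1p_0^2/2}\le1$, and set $D_*=8p_0$. It is enough to consider separately the even and the odd indices $k\le N$ with $D_k\ge D_*$. Let $k_1<\dots<k_J$ be one of these two families. Let $\mu_i=D_{k_i}$, and let $s_i$ realize the minimum that defines $m_{k_i}$. Then $s_i\le s_{i-1}/4$ and $\mu_i\sqrt{s_i}\le1$. Moreover, at time $-s_i$ the ball $\{|x|<\mu_is_i^{3/2}\}$ lies outside the domain. Define
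\[
U_i(p)=\sup_{Z(s_i,p\sqrt{s_i})\cap Q_1}u,\qquad E_i=\exp\Big(-\frac\eps{32}\big(\mu_1^2+\dots+\mu_i^2\big)\Big),
\]
with $U_0=E_0=1$. We prove by induction on $i$ that
\begin{equation}\label{e:weighted}
U_i(p)\le E_ie^{\eps p^2}\qquad\text{for all }p\ge p_0.
\end{equation}

Suppose first that $p\ge\mu_i/4$. Then $p/2\ge p_0$, and by inclusion of the boxes
\[
U_i(p)\le U_{i-1}(p/2)\le E_{i-1}e^{\eps p^2/4}\le E_{i-1}e^{-3\eps\mu_i^2/64}e^{\eps p^2}\le E_ie^{\eps p^2}.
\]

Suppose now that $p_0\le p<\mu_i/4$, and that \eqref{e:weighted} holds for $3p$. For $z=(t,x,v)\in Z(s_i,p\sqrt{s_i})$ we have
\[
z\circ Z(t+s_i,p\sqrt{s_i})\subset Z(s_i,3p\sqrt{s_i})\subset Q_1.
\]
In these boxes $|x|<\frac34\mu_is_i^{3/2}$, so $u$ vanishes there for times close to $-s_i$. Lemma \ref{l:gauss} gives
\[
U_i(p)\le C_1e^{-c_1p^2}U_i(3p)\le C_1e^{-c_1p^2/2}E_ie^{\eps p^2}\le E_ie^{\eps p^2}.
\]
Finitely many such steps reach every $p\ge p_0$, and this proves \eqref{e:weighted}. To conclude, take $i=J$ and $p=p_0$, and note that $Q_{2^{-N-1}}\subset Z(s_J,p_0\sqrt{s_J})$.
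\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Scaling by $2^{-\ell}$ preserves (L1) and shifts the indices of $m_k$ by $\ell$. So we may take $\ell=0$. Then the $k$-th term of the sum is $e^{-K(m_k)_+^2}+D_k^2$. If $D_k<D_*$, this is at most $(1+D_*^2)e^{-K(m_k)_+^2}$. We take the geometric mean of the bounds in Lemmas \ref{l:count} and \ref{l:deep}.
\end{proof}

\section{The lower bound}

The following proposition uses no boundary condition other than $f\ge0$. It will be important that $\kappa$ does not depend on $\Omega$, and that $C$ does not depend on $v_0$.

\begin{proposition}\label{p:lower}
There are a universal $\kappa>0$ and constants $\rho_1,c,C>0$ with the following property. Let $x_0\in\Omega$, and let $\ell\ge0$ be an integer with $(1+|v_0|)4^{-\ell}\le\rho_1$. Let $f\ge0$ solve $\LL f=G$ in $(t_0-4^{-\ell},t_0]\times\Omega\times\R^d$, where $G\ge0$ is bounded and $G\ge1$ for $t<t_0-4^{-\ell}/2$. Then
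\[
f(z_0)\ge c\,4^{-\ell}\exp\Big(-C\sum_{k\ge\ell}w_\kappa\big(m_k(x_0,v_0)\big)\Big).
\]
\end{proposition}

\begin{proof}
We bend the free trajectory so that it avoids the boundary, and we propagate positivity along a tube around the new curve. Let $t_0=0$, $m_k=m_k(x_0,v_0)$, $r_k=2^{-k}$, $s_k=4^{-k}$ and $E=256$. We take $\kappa=c_1/(16E^2)$.

\smallskip
\emph{Step 1. The curve.}
Let $h_j=\eta^{-1}(EP-m_j)_+$ for $j\ge\ell$, and $h_{\ell-1}=0$. Only finitely many $h_j$ are nonzero, since $x_0\in\Omega$. Fix a smooth $\chi\ge0$, supported in $(1/8,2)$ and equal to one on $[1/4,1]$. Set
\[
y(s)=\sum_{j\ge\ell}h_jr_j^3\chi(s/s_j),\qquad\zeta(t)=x_0+tv_0+y(-t)e_d,
\]
in the coordinates of (L2) at $X=x_0$. If $\delta(x_0)>\rho_0$ and $\rho_1$ is small, then all $h_j$ vanish and no such coordinates are needed.

Since $m_j\ge-2|v_0|/r_j$, we have $y\le C(1+|v_0|)s_\ell\le\rho_0$ for small $\rho_1$. By (L2),
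\begin{equation}\label{e:clear}
\delta(\zeta(-s))\ge\max(m_j,EP)\,s^{3/2}\qquad\text{for }s\in[s_{j+1},s_j],\ j\ge\ell.
\end{equation}
Writing $H_k=h_{k-1}+h_k+h_{k+1}$, we also have $|\zeta''|\le CH_k/r_k$ on $[-s_k,-s_k/8]$. If $H_k=0$, then $\zeta(t)=x_0+tv_0$ on that interval.

\smallskip
\emph{Step 2. The tube.}
Let $\nu_\ell=P$, let $\nu_j=\max(P,m_j/E)$ for $j>\ell$, and define
\[
\mu_k=\min_{j\ge\ell}\big(\nu_j+|j-k|\big),\qquad k\ge\ell.
\]
Then $P\le\mu_k\le\min(\nu_k,P+k-\ell)$ and $|\mu_{k+1}-\mu_k|\le1$. If $H_k>0$, then $\mu_k\le P+1$. From \eqref{e:clear} with $j=k$ and $j=k+1$, we get
\begin{equation}\label{e:tube}
\delta(\zeta(t))\ge2\mu_kr_k^3\qquad\text{for }t\in[-s_k,-s_k/8].
\end{equation}
Let $I_k$ be the infimum of $f$ over
\[
A_k=\big\{-\tfrac34s_k<t<-\tfrac12s_k,\ |x-\zeta(t)|<\mu_kr_k^3,\ |v-\zeta'(t)|<\mu_kr_k\big\}.
\]
These sets shrink to $z_0$, so $I_k\to f(z_0)$ by interior continuity.

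\smallskip
\emph{Step 3. The first set.}
Let $z=(t,x,v)\in A_\ell$ and $r=cr_\ell/(P+H_\ell)$, with $c$ small. By \eqref{e:tube} and the bound on $\zeta''$, the cylinder $Q_r(z)$ lies in the domain, and $G\ge1$ there. Let $s=(r/P)^2$. For $\eps>0$, the function
\[
(t',x',v')\mapsto\big(t'-t+s-\eps-f(t',x',v')\big)_+
\]
is a subsolution in $z\circ Z(s,r)\subset Q_r(z)$. It is at most $s$, and it vanishes near the initial time. By Lemma \ref{l:gauss}, its value at $z$ is at most $s/2$. Letting $\eps\to0$, we get $f(z)\ge s/2$. Therefore
\begin{equation}\label{e:start}
I_\ell\ge c\,4^{-\ell}(P+H_\ell)^{-2}.
\end{equation}

\smallskip
\emph{Step 4. Scales with $H_k=0$.}
Let $z=(t,x,v)\in A_{k+1}$, and consider the box $z\circ Z(t+\frac34s_k,\mu_kr_k/4)$. We have $\mu_{k+1}\le1.1\mu_k$. So, in this box, velocities differ from $\zeta'=v_0$ by less than $(0.55+0.25)\mu_kr_k$. Positions differ from $\zeta$ by less than $(0.14+0.55+0.25)\mu_kr_k^3$. Thus the box lies in the domain, and its part with times less than $-s_k/2$ lies in $A_k$. Lemma \ref{l:gauss}, applied to $(I_k-f)_+$, gives
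\begin{equation}\label{e:good}
I_{k+1}\ge\big(1-C_1e^{-c_1\mu_k^2/16}\big)I_k\ge\exp\big(-2C_1e^{-c_1\mu_k^2/16}\big)I_k .
\end{equation}

\smallskip
\emph{Step 5. Scales with $H_k>0$.}
Let $(t_2,x_2,v_2)\in A_{k+1}$ and $t_1=-\frac34s_k$. Let $\xi=\zeta+\xi_0$, where $\xi_0=0$ on $[t_1,-s_k/2]$. On $[-s_k/2,t_2]$, let $\xi_0$ be the cubic that continues it in a $C^1$ way and makes $\xi(t_2)=x_2$, $\xi'(t_2)=v_2$. Then
\[
|\xi_0|\le|\xi_0(t_2)|+\tfrac38s_k|\xi_0'(t_2)|\le\mu_kr_k^3,\qquad|\xi''|\le C(P+H_k)/r_k .
\]
Take $r=cr_k/(P+H_k)$, with $c$ small. By \eqref{e:tube}, the set $\mathcal T$ of Lemma \ref{l:chain} lies in the domain. Its initial part lies in $A_k$. Hence
\begin{equation}\label{e:bad}
I_{k+1}\ge\exp\big(-C(P+H_k)^2\big)I_k .
\end{equation}

\smallskip
\emph{Step 6. Summation.}
By the definition of $\mu_k$,
\[
\sum_{k\ge\ell}e^{-c_1\mu_k^2/16}\le\sum_{j,k\ge\ell}e^{-c_1\nu_j^2/16}e^{-c_1|j-k|^2/16}\le C+C\sum_{j\ge\ell}e^{-\kappa(m_j)_+^2}.
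\]
If $h_j>0$, then $m_j<EP$, and so $(P+h_j)^2\le Cw_\kappa(m_j)$. It follows that
\[
\sum_{k:\,H_k>0}(P+H_k)^2\le C\sum_{j\ge\ell}w_\kappa(m_j).
\]
The same bound controls the last factor in \eqref{e:start}. We multiply \eqref{e:start}, \eqref{e:good} and \eqref{e:bad} and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:twosided}]
Choose $\ell$ with $(1+V)4^{-\ell}\le\rho_1$, and let $R=2^{-\ell-1}$. For the lower bound, let $G$ be the indicator function of $\{t_0-4^{-\ell}<t<t_0-4^{-\ell}/2\}$. The solution given by Lemma \ref{l:exist} satisfies $0\le f\le1$ and $\LL f=0$ in $\HH_R(z_0)$. Proposition \ref{p:lower} gives the claim.

For the upper bound, $f_+$ extends by zero to a subsolution in $Q_R(z_0)$, by Lemma \ref{l:trunc}. We apply Proposition \ref{p:upper} and let $N\to\infty$. Since $m_k\ge-2^{k+1}V$, the truncation of $m_k$ and the omission of the terms $k\le\ell$ only affect the constants.
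\end{proof}

\begin{proof}[Proof of Corollary \ref{c:wiener}]
Suppose that $W_K(x_0,v_0)=\infty$. Then the series in Proposition \ref{p:upper} diverges for every $\ell$. Indeed, either infinitely many $m_k$ are negative, and each of them contributes at least one, or the truncation changes finitely many terms. By Lemma \ref{l:trunc} applied to $\pm f$, for every large $\ell$,
\[
\limsup_{r\to0}\sup_{\HH_r(z_0)}|f-g(z_0)|\le\sup_{\gamma_-\cap Q_{2^{-\ell}}(z_0)}|g-g(z_0)|+4^{-\ell}\|G\|_{L^\infty}.
\]
The right-hand side tends to zero as $\ell\to\infty$.

Suppose that $W_\kappa(x_0,v_0)<\infty$. Take the solution $f$ from the previous proof, with $\ell$ large. By (L2), $m_k(x_0+he_d,v_0)\ge m_k(x_0,v_0)$ for $k\ge\ell$ and small $h>0$. So Proposition \ref{p:lower} bounds $f(t_0,x_0+he_d,v_0)$ from below, uniformly in $h$. But $f$ tends to zero at the points of $\gamma_-$, which accumulate at $z_0$.

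Finally, suppose that $W_{\kappa'}(x_0,v_0)<\infty$ for some $\kappa'$. Consider $a_{ij}=\eps\delta_{ij}$ and $b=0$. Dividing $x$ and $v$ by $\sqrt\eps$ reduces this operator to the case $\eps=1$ and replaces $m_k$ by $m_k/\sqrt\eps$. Since $\kappa$ does not depend on the domain, $z_0$ is not regular once $\kappa/\eps\ge\kappa'$. The converse is the first statement.
\end{proof}

\section{H\"older continuity}\label{s:holder}

In this section $f$ is a solution in $\HH_1(z_0)$, normalized so that the sum of norms on the right-hand side of \eqref{e:est} is at most one. We fix $z=(t,x,v)\in\HH_{1/2}(z_0)$ and write
\[
o(r)=\osc_{\HH_r(z)}f.
\]
Since $Q_{1/4}(z)\subset Q_1(z_0)$, Lemma \ref{l:trunc} and Proposition \ref{p:bound} give $|f|\le C$ in $\HH_{1/8}(z)$. So \eqref{e:est} reduces to a bound for $r^{-\alpha}o(r)$, for $r\le1/8$, that is uniform in $z$.

For $j\ge1$, we call a radius $r$ \emph{$j$-good} if either $Q_r(z)\cap\gamma_-=\emptyset$ or $\delta(x-r^2v)\le jr^3$.

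\begin{lemma}\label{l:osc}
There is $C_5$ with the following property. Let $0<\alpha\le\exp(-C_5j^2)$ and $0<\rho\le R_0\le1/8$. If every $r\in[\rho,R_0]$ is $j$-good, then
\[
\rho^{-\alpha}o(\rho)\le C\big(R_0^{-\alpha}o(R_0)+1\big),
\]
where $C$ does not depend on $j$, $\alpha$ or $z_0$.
\end{lemma}

\begin{proof}
Let $\eps=\exp(-C_3j^2)$ and $q=1/(2C_3j)$. Enlarging $C_3$, we may assume that $\eps\le\theta/2$, where $\theta$ is given by Proposition \ref{p:growth} with $\mu=|Q^-|/2$. We claim that if $R\le1/8$ and $r=2qR$ is $j$-good, then
\begin{equation}\label{e:step}
o(qR)\le(1-\eps)\,o(R)+C\eps R^\alpha+2R^2.
\end{equation}

Suppose first that $Q_r(z)$ does not meet $\gamma_-$. Let $k$ be the midpoint of the range of $f$ in $\HH_r(z)$. Lemma \ref{l:trunc}, applied to $(f,k)$ and $(-f,-k)$, gives two subsolutions in $Q_r(z)$, both bounded by $o(r)/2$. At every point at least one of them vanishes, so one of them vanishes on half of the rescaled set $Q^-$. Proposition \ref{p:growth} gives $o(r/2)\le(1-\theta/2)o(r)+r^2$, which implies \eqref{e:step}.

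Suppose now that $Q_r(z)$ meets $\gamma_-$, so that $\delta(x-r^2v)\le jr^3$. Let $f_1$ and $f_2$ be the infimum and supremum of $f$ in $\HH_R(z)$. Let $g_1$ and $g_2$ be those of $g$ in $\gamma_-\cap Q_R(z)$. Then $f_1\le g_1\le g_2\le f_2$ and $g_2-g_1\le CR^\alpha$. By Lemmas \ref{l:trunc} and \ref{l:near}, in $\HH_{r/2}(z)$ we have
\[
g_1-(1-\eps)(g_1-f_1)-R^2\le f\le g_2+(1-\eps)(f_2-g_2)+R^2.
\]
Hence $o(r/2)\le(1-\eps)(f_2-f_1)+\eps(g_2-g_1)+2R^2$, which is \eqref{e:step}.

Choose $C_5$ so that $q^{-\alpha}\le1+\eps/2$. Let $R_i=q^iR_0$ and $Y_i=R_i^{-\alpha}o(R_i)$. As long as $R_{i+1}\ge\rho$, the claim gives
\[
Y_{i+1}\le(1-\eps/2)Y_i+C\eps+4R_i.
\]
Therefore $Y_i\le Y_0+C$. If $R_{i+1}<\rho\le R_i$, then $\rho^{-\alpha}o(\rho)\le2Y_i$.
\end{proof}

\begin{lemma}\label{l:goodscales}
Assume \eqref{e:ext} with $0<\beta\le1$, and let $V=1+|v_0|$. Then each $r\le1/8$ is $j$-good for $j=2+5AV^{1+\beta}r^{2\beta-1}$.
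\end{lemma}

\begin{proof}
Suppose that $(t_1,x_1,v_1)\in\gamma_-\cap Q_r(z)$. Let $y=x_1-(r^2-t+t_1)v_1$ and $h=|y-x_1|\le Vr^2$. Then $|y-(x-r^2v)|\le2r^3$ and $(y-x_1)\cdot n(x_1)>0$.

It is enough to show that $\delta(y)\le5Ah^{1+\beta}$. This is clear if $5Ah^{1+\beta}\ge h$. Otherwise, the point $y+5Ah^{1+\beta}n(x_1)$ is within distance $2h$ of $x_1$ and violates the inequality in \eqref{e:ext}. So it is not in $\Omega$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorems \ref{t:main} and \ref{t:velocity}]
Let $V=1+|v_0|$. If $\beta=1/2$, all radii $r\le1/8$ are $j$-good with $j=2+5AV^{3/2}$. Lemma \ref{l:osc} with $R_0=1/8$ gives the estimate in Theorem \ref{t:velocity}(a). If $\Omega$ is convex, then $A=0$ and $j=2$, so nothing depends on $z_0$. This proves both sufficiency statements in Theorem \ref{t:main}.

Let now $\beta>1/2$ and $j=2+5A$. Set
\[
r_*=V^{-\frac{1+\beta}{2\beta-1}},\qquad r^*=\big(4\max(1,\diam\Omega)/V\big)^{1/2}.
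\]
The radii $r\le\min(r_*,1/8)$ are $j$-good by Lemma \ref{l:goodscales}. So are the radii $r\in[r^*,1/8]$. Indeed, if there are any, then $|v_0|\ge1$ and $|v|\ge V/4$, so that $r^2|v|\ge\diam\Omega$ and $x-r^2v\notin\Omega$.

We use Lemma \ref{l:osc} above $r^*$, the monotonicity of $o$ between $r_*$ and $r^*$, and Lemma \ref{l:osc} again below $r_*$. The result is
\[
\rho^{-\alpha}o(\rho)\le C(r^*/r_*)^\alpha\le CV^{3\alpha/(4\beta-2)}\qquad\text{for }\rho\le1/8.
\]
This is Theorem \ref{t:velocity}(b).
\end{proof}

\section{Necessity of the conditions on the domain}

The next lemma turns the H\"older estimate into a convexity inequality for the boundary.

\begin{lemma}\label{l:midpoint}
Let $\alpha\in(0,1)$ and $V>0$. Suppose that \eqref{e:est} holds with constant $C_*$ at every $z_0$ with $|v_0|=V$. Then, in the coordinates of (L2) at any $X\in\partial\Omega$,
\[
H:=\phi(x')-\frac{\phi(x'+h)+\phi(x'-h)}2\le C\,C_*^{1/\alpha}\Big(\frac{|h|}V\Big)^{3/2}
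\]
whenever $|x'-X'|+|h|\le\rho_2\min(1,V)$. The constants $\rho_2>0$ and $C$ do not depend on $X$, $V$ or $C_*$, and $C$ may depend on $\alpha$.
\end{lemma}

\begin{proof}
Assume $H>0$, and let $\psi(\sigma)=\phi(x'+\sigma h)$. The function
\[
\psi(\sigma)-\tfrac12\big(\psi(1)-\psi(-1)\big)\sigma+\tfrac12H\sigma^2
\]
is larger at $0$ than at $\pm1$. So its maximum over $[-1,1]$ is attained at an interior point $\sigma_0$. Replacing $h$ by $-h$ if necessary, we may assume that $\sigma_0\ge0$. For some $p\in\R$ we then have
\begin{equation}\label{e:touch}
\psi(\sigma)\le\psi(\sigma_0)+p(\sigma-\sigma_0)-\tfrac12H(\sigma-\sigma_0)^2\qquad\text{on }[-1,1].
\end{equation}
Since $\sigma_0$ is interior, $|p|$ is at most the Lipschitz constant of $\psi$. Let
\[
x_0=(x'+\sigma_0h,\psi(\sigma_0)),\qquad T=\frac{|(h,p)|}V\le\frac{|h|}{\eta V},\qquad v_0=\frac{(h,p)}T,\qquad\mu=\frac H{T^{3/2}}.
\]
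Then $|v_0|=V$, and $(1+V)T$ is small if $\rho_2$ is small. We must show that $\mu\le CC_*^{1/\alpha}$. Constant solutions show that $C_*\ge c$, so we may assume that $\mu\ge1$.

Let $z_0=(0,x_0,v_0)$. By \eqref{e:touch} and (L3), $z_0\in\overline{\gamma_-}$. Set $s_*=T/\mu^2$ and $z_*=(0,x_*,v_0)$, where $x_*=x_0+s_*^{3/2}e_d$. For $0<s\le T$, \eqref{e:touch} and (L2) give
\[
\frac{\delta(x_*-sv_0)}{s^{3/2}}\ge\frac\eta{s^{3/2}}\Big(\frac{Hs^2}{2T^2}+s_*^{3/2}\Big)\ge\frac\eta2\Big(\Big(\frac s{s_*}\Big)^{1/2}+\Big(\frac{s_*}s\Big)^{3/2}\Big).
\]
Choose $\ell$ with $4^{-\ell}\le T<4^{1-\ell}$. For $k\ge\ell$, the last bound shows that $m_k(x_*,v_0)$ grows geometrically as $4^{-k}$ moves away from $s_*$. Hence
\[
\sum_{k\ge\ell}w_\kappa\big(m_k(x_*,v_0)\big)\le C.
\]

Let $u$ be given by Lemma \ref{l:exist}, with $G=\one_{\{t>-4^{-\ell}\}}$. Proposition \ref{p:lower} gives $u(z_*)\ge c\,4^{-\ell}$. Now define
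\[
g(t)=-4^\ell(t+4^{-\ell})_+,\qquad f=4^\ell u+g.
\]
Then $f$ solves \eqref{e:kFP} with zero source and influx $g$. For $t\le0$ we have $|f|\le1$ and $\|g\|_{C^\alpha}\le CT^{-\alpha/2}$. Moreover $f(z_*)\ge-1+c$. On the other hand, since $z_0\in\overline{\gamma_-}$, the function $f$ tends to $g(0)=-1$ along a sequence of points of $\HH_{1/2}(z_0)$ converging to $z_0$. These points eventually lie in $Q_{2\sqrt{s_*}}(z_*)$. So \eqref{e:est} gives
\[
c\le CC_*T^{-\alpha/2}s_*^{\alpha/2}=CC_*\mu^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{t:main} and \ref{t:velocity}]
Suppose that \eqref{e:est} holds for $|v_0|\le V$. Let $x\in\partial\Omega$ be a point where the normal exists, and take the coordinates of (L2) at $x$. Write $\Delta(h)=\phi(x'+h)-\phi(x')$. For $h$ in a ball whose radius does not depend on $x$, Lemma \ref{l:midpoint} gives
\[
2\Delta(h/2)\le\Delta(h)+A'|h|^{3/2},
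\]
with $A'$ independent of $x$. Iterating, we get
\[
\nabla\phi(x')\cdot h=\lim_{i\to\infty}2^i\Delta(2^{-i}h)\le\Delta(h)+A'|h|^{3/2}\sum_{i\ge0}2^{-i/2}.
\]
This is \eqref{e:ext} with $\beta=1/2$, for $y$ in a fixed neighborhood of $x$. For the remaining $y$, it holds with a larger $A$, because $(y-x)\cdot n(x)\le|y-x|$.

Suppose next that $\Omega$ is not convex. A connected, locally convex domain is convex, by the Tietze-Nakajima theorem. So there are $X$, $x'$ and $h$ with $|x'-X'|+|h|\le\rho_2$ and $H>0$. For $V\ge1$, Lemma \ref{l:midpoint} gives $C_*\ge cV^{3\alpha/2}$. This proves Theorem \ref{t:velocity}(c), and with it the last assertion of Theorem \ref{t:main}.

It remains to give the example in Theorem \ref{t:velocity}(a). Let $\Omega$ be a $C^{1,1/2}$ domain that agrees with $\{x_d>-|x'|^{3/2}\}$ near the origin. The point $z_0=(0,0,Ve_1)$ lies in $\overline{\gamma_-}$ by (L3). Let $f$ be given by Lemma \ref{l:exist}, with $G=\one_{\{t>-1\}}$. If $\ell$ is large depending on $V$, then for $N,k\ge\ell$ we have
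\[
m_k(8^{-N}e_d,Ve_1)\ge\tfrac12\max(V^{3/2},8^{k-N}).
\]
Proposition \ref{p:lower} gives
\[
f(0,8^{-N}e_d,Ve_1)\ge c\,4^{-\ell}\exp\big(-CNe^{-\kappa V^3/4}\big).
\]
If $f\in C^\alpha(\HH_{1/2}(z_0))$, the left-hand side is $O(2^{-N\alpha})$ as $N\to\infty$. Therefore $\alpha\le Ce^{-\kappa V^3/4}$.
\end{proof}

\section{H\"older estimates with a loss of exponent}

In this section the constants may also depend on $V$, $\sigma$ and the constants in the hypothesis being used.

\begin{proof}[Proof of Theorem \ref{t:loss}]
\emph{(ii) implies (i).} We use the notation of Section \ref{s:holder}, with $\|g\|_{C^\sigma}\le1$. Let $M$ be given by (ii) for $V+1$. We first show that, for some $\alpha_1>0$,
\begin{equation}\label{e:meets}
o(r)\le Cr^{\alpha_1}\qquad\text{whenever }r\le1/8\text{ and }Q_r(z)\cap\gamma_-\ne\emptyset.
\end{equation}
We may assume that $r$ is small. If $(t_1,x_1,v_1)\in\gamma_-\cap Q_r(z)$, then $\tilde z=(t,x_1,v_1)$ also lies in $\gamma_-$, and $Q_r(z)\subset Q_{r'}(\tilde z)$ with $r'=Cr^{2/3}$. Let $\ell$ be the largest integer with $2^{-2M\ell-2}\ge r'$. For small $r$ we have $Q_{2^{-\ell}}(\tilde z)\subset Q_{1/8}(z)$.

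We claim that, with $m_k=m_k(x_1,v_1)$,
\[
\sum_{k=2\ell}^{2M\ell}w_K\big(\max(m_k,-2^{k-\ell})\big)\ge c\,\ell.
\]
If the truncation is active for some $k$ in this range, that term alone is at least $4^\ell$. Otherwise the claim follows from \eqref{e:star} with $N=2\ell$, because $(M-m)_+^2\le Cw_K(m)$.

Now apply Lemma \ref{l:trunc} to $\pm f$ in $Q_{2^{-\ell}}(\tilde z)$, followed by Proposition \ref{p:upper}. We obtain
\[
|f-g(\tilde z)|\le C\big(2^{-\ell\sigma}+4^{-\ell}+e^{-c\ell}\big)\qquad\text{in }\HH_{r'}(\tilde z).
\]
Since $\ell\ge c\log(1/r)$, this proves \eqref{e:meets}.

Let $\alpha=\min(\alpha_1,\sigma,e^{-C_5})$, and let $\bar r$ be the supremum of the $r\le1/8$ such that $Q_r(z)$ does not meet $\gamma_-$. By \eqref{e:meets} and the boundedness of $f$, we have $o(r)\le Cr^\alpha$ for $\bar r\le r\le1/8$. All radii $r\le\bar r$ are $1$-good, so Lemma \ref{l:osc} extends this bound to them.

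\smallskip
\emph{(i) implies (ii).} Let $f$ be given by Lemma \ref{l:exist}, with $G=\one_{\{t>-1\}}$. Let $z_0=(0,x_0,v_0)\in\gamma_-$ with $|v_0|\le V$, and write $m_k=m_k(x_0,v_0)$. Let $N\ge\ell\ge\ell_0$, where $\ell_0\ge1$ is large depending on $V$. In the coordinates of (L2) at $x_0$, set
\[
x_*=x_0+\eta^{-1}(1+V)4^{-N}e_d.
\]
By (L2), $m_k(x_*,v_0)\ge m_k$ for $k\ge\ell$. For $s\le4^{-N}$ we also have $\delta(x_*-sv_0)\ge4^{-N}$, so that $m_k(x_*,v_0)\ge2^k$ for $k\ge N$. Proposition \ref{p:lower} and (i) give
\[
c\,4^{-\ell}\exp\Big(-C\sum_{k=\ell}^Nw_\kappa(m_k)\Big)\le f(0,x_*,v_0)\le C\,4^{-N\alpha/3}.
\]
Take $N=M_1\ell$, with $M_1$ a large integer. Then $\sum_{k=\ell}^{M_1\ell}w_\kappa(m_k)\ge2\ell$ for all $\ell\ge\ell_0$.

Choose $M_2>0$ with $M_1e^{-\kappa M_2^2}\le1$. The terms with $m_k\ge M_2$ contribute at most $\ell$ to this sum. For $m<M_2$ and $M\ge M_2+1$, we have $w_\kappa(m)\le(M-m)^2$. Therefore
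\[
\sum_{k=\ell}^{M_1\ell}(M-m_k)_+^2\ge\ell\qquad\text{for all }\ell\ge\ell_0.
\]
If also $M\ge M_1\ell_0$, this gives \eqref{e:star} for every $N\ge1$, by taking $\ell=\max(N,\ell_0)$.
\end{proof}

\end{document}
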